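# Dense amalgams and boundaries of free products of groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Świątkowski: the topological characterization of the dense amalgam of metric compacta, and the description of $E\mathcal Z$-, Gromov, CAT(0) and systolic boundaries of graphs of groups with finite edge groups as dense amalgams. For the first, we obtain the graph of a homeomorphism as a decreasing intersection of closed relations. For the second, one argument covers all four settings, and no combination theorem for boundaries is used. The application to Coxeter groups follows as well.

## 0. Introduction.

In [Sw], J. Świątkowski associates to nonempty metric compacta $X_1,\dots,X_k$ a compactum $\widetilde\sqcup(X_1,\dots,X_k)$, their *dense amalgam*, and characterizes it by the properties below. An indexed family of subsets of a metric space is *null* if, for each $\varepsilon>0$, only finitely many of its terms have diameter at least $\varepsilon$.

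**0.1 Definition.** A metric compactum $Y$ is *$(X_1,\dots,X_k)$-regular* if it carries a countably infinite family $\mathcal Y=\mathcal Y_1\sqcup\dots\sqcup\mathcal Y_k$ of subsets, called *members*, such that:

- (a1) the members are pairwise disjoint, and those of *type $i$* (those in $\mathcal Y_i$) are homeomorphic to $X_i$;
- (a2) $\mathcal Y$ is null;
- (a3) every member has empty interior;
- (a4) the members of each type have dense union;
- (a5) two distinct points not lying in a common member are separated by a clopen set which is *saturated*, that is, contains every member it meets.

We prove the following results, numbered as in [Sw].

**0.2 Theorem.** *Every $(X_1,\dots,X_k)$-regular compactum is homeomorphic to $\widetilde\sqcup(X_1,\dots,X_k)$.*

Empty arguments of $\widetilde\sqcup$ are to be ignored; if all arguments are empty, the result is the Cantor set. Non-elementary graphs of groups are defined in Section 3, and $E\mathcal Z$-boundaries in Section 4.

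**0.3 Theorem.** *Let $G$ be the fundamental group of a finite non-elementary graph of groups with finite edge groups and with vertex groups $G_1,\dots,G_k$.*

1. *If $Z_i$ is an $E\mathcal Z$-boundary of $G_i$ for each $i$, then $\widetilde\sqcup(Z_1,\dots,Z_k)$ is an $E\mathcal Z$-boundary of $G$. The same holds for $E\mathcal Z$-boundaries which are strong in the sense of Carlsson–Pedersen.*
2. *If all $G_i$ are hyperbolic, then so is $G$, and $\partial G\cong\widetilde\sqcup(\partial G_1,\dots,\partial G_k)$.*
3. *If each $G_i$ acts geometrically on a CAT(0) space $\Delta_i$, then $G$ acts geometrically on a CAT(0) space $\Delta$ with $\partial\Delta\cong\widetilde\sqcup(\partial\Delta_1,\dots,\partial\Delta_k)$.*
4. *If each $G_i$ acts geometrically on a systolic complex $\Sigma_i$, then $G$ acts geometrically on a systolic complex $\Sigma$ with $\partial\Sigma\cong\widetilde\sqcup(\partial\Sigma_1,\dots,\partial\Sigma_k)$.*

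The proof of Theorem 0.2 in [Sw] reduces to $k=1$, labels the members by the vertices of a tree subject to six conditions, and then analyses a map from the model space. We compare two regular spaces directly, for any $k$, by iterating a single refinement step. Splitting the complement of a member into clopen sets is already used in [Sw], and matching such sets is in the spirit of Knaster and Reichbach [KR]. Our matching uses Halmos's proof [Hal] of von Neumann's theorem on sequences with the same cluster points.

In [Sw], parts (1)–(3) of Theorem 0.3 rest on Martin's combination theorem [Ma], and part (4) has a separate verification of (a1)–(a5). Related earlier results are in [Ti] and [MS]. More recently, Kandybo and Świątkowski [KS] showed that every $E\mathcal Z$-boundary of $G$ is the dense amalgam of the limit sets of the vertex groups. They quote Theorem 0.2, and prepare their proof by a study of coarse separation and a classification of boundary points. Our Theorem 3.1 is essentially their theorem, and we also use compact sets separating the space along edges of the Bass–Serre tree. The shortcut is to show at the outset, using a finite net, that the resulting half-spaces form a null family. The $E\mathcal Z$-structure needed in part (1) is built directly, by shrinking the vertex spaces and completing, as Tirel [Ti] does for free products.

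No result of [Sw], [KS], [Ma], [MS] or [Ti] is used. We rely on standard facts about trees [Se], retracts and nonpositive curvature [BH], and on the foundations of systolic boundaries recalled in Section 6. In Section 7 we also recover the following application from [Sw], where $\partial(W,S)$ is the boundary of the Davis complex.

**0.4 Theorem.** *Let $(W,S)$ be a Coxeter system with $W$ infinitely ended and not virtually free, and let $(W_i,S_i)$, $1\le i\le k$, be its maximal 1-ended special subgroups. Then $k\ge1$ and $\partial(W,S)\cong\widetilde\sqcup(\partial(W_1,S_1),\dots,\partial(W_k,S_k))$.*

## 1. The dense amalgam.

In this section we recall the construction from [Sw], in a form that will be used again in Section 4. For an oriented edge $e$ of a tree $T$, let $\bar e$ be its reverse. Let $T_e$ be the *half-tree* into which $e$ points, that is, the component of its terminal vertex after $e$ is deleted.

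*Limit wedges.* Let $T$ be a countable tree. Suppose we are given a metric compactum $K_t$ (a *piece*) for each vertex $t$, and a *gluing point* $a_e\in K_t$ for each edge $e$ starting at $t$. Over a finite subtree, glue the pieces by identifying each $a_e$ with $a_{\bar e}$. A larger finite wedge retracts onto a smaller one by collapsing the additional branches to their gluing points. The inverse limit $W$ of this system is the *limit wedge*.

Enumerate the vertices $t_0,t_1,\dots$ so that each initial segment spans a subtree. Let $W_n\subset W$ be the wedge of $K_{t_0},\dots,K_{t_n}$, and let $\rho_n:W\to W_n$ be the retraction. Rescale so that $\operatorname{diam}K_{t_n}\le2^{-n}$, and metrize $W_n$ by adding distances along chains of pieces. The functions $d(\rho_nx,\rho_ny)$ increase and converge uniformly to a compatible metric $d$ on $W$, with
$$d(x,\rho_nx)\le2^{-n}.$$

Let $W_e$ be the closure of the union of the pieces over $T_e$. Then $W_e\cup W_{\bar e}=W$ and $W_e\cap W_{\bar e}=\{a_e\}$. If $e$ points away from $t_0$ and ends at $t_n$, then $\operatorname{diam}W_e\le2^{1-n}$. A point lying in no piece is the only point of $\bigcap W_e$, where $e$ runs along a unique ray from $t_0$.

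*The amalgam.* Let $K=X\sqcup P$ be a metric compactification of a countably infinite discrete space $P$, with remainder $X=X_1\sqcup\dots\sqcup X_k$. Let every vertex of $T$ have infinite valence, let every piece be a copy of $K$, and let $e\mapsto a_e$ map the edges starting at $t$ bijectively onto the copy of $P$ in $K_t$. By definition,
$$D=\widetilde\sqcup(X_1,\dots,X_k)$$
is $W$ with the gluing points removed.

**1.1 Lemma.** *$D$ is an $(X_1,\dots,X_k)$-regular compactum.*

**Proof:** A gluing point is isolated in any $W_n$ containing both of its pieces, and is its own full preimage under $\rho_n$. So it is isolated in $W$, and $D$ is compact. Take as members the copies of the $X_i$ in the pieces. Conditions (a1) and (a2) are clear.

Every neighbourhood in $W$ of a point $x\in D$ contains some $W_e$. If $x$ lies in a piece, this holds because gluing points of that piece accumulate at $x$; otherwise use the ray defining $x$. Each $W_e$ contains infinitely many members of each type, which gives (a3) and (a4).

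The saturated clopen sets $D\cap W_e$ separate points not lying in a common piece. For points in different members of one piece, which we may take to be $K_{t_0}$, use $D\cap\rho_0^{-1}(U)$. Here $U$ is an open neighbourhood in $K_{t_0}$ of one member, with closure missing the others. It is clopen, since the points of $P$ are isolated. ∎

## 2. The characterization.

By Lemma 1.1, Theorem 0.2 will follow if any two $(X_1,\dots,X_k)$-regular compacta $Y,Y'$ are homeomorphic.

A *block* is a nonempty saturated clopen set. An *atom* is a member, or a singleton outside all members. Saturated clopen sets form a Boolean algebra, and by (a4) every block contains members of every type.

Every open neighbourhood $U$ of an atom $A$ contains a block containing $A$. Indeed, by (a5) and compactness, finitely many blocks missing $A$ cover the complement of $U$, and we take the complement of their union.

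**2.1 Lemma.** *Let $M$ be a member in a block $B$, and suppose that all other members in $B$ have diameter less than $\varepsilon$. Then $B\setminus M$ has a partition into blocks $B_1,B_2,\dots$ of diameter less than $\varepsilon$ such that:*

1. *$\operatorname{diam}B_j\to0$ and $d(B_j,M)\to0$;*
2. *every neighbourhood of a point of $M$ contains infinitely many $B_j$.*

**Proof:** Choose blocks $B=V_0\supset V_1\supset\dots\supset M$, with $V_n$ in the $1/n$-neighbourhood of $M$ for $n\ge1$. Let $\delta_n$ be the supremum of the diameters of atoms in $V_{n-1}\setminus V_n$, or $0$ if this set is empty. These sets are disjoint, so $\delta_n\to0$ by (a2).

Each atom in $V_{n-1}\setminus V_n$ lies in a block of diameter less than $\min(\varepsilon,\delta_n+1/n)$. Using compactness and taking differences, partition $V_{n-1}\setminus V_n$ into finitely many such blocks. Listing them for all $n$ gives (1). By (a3), each point of $M$ is a limit of points of $B\setminus M$. Its neighbourhoods therefore meet infinitely many of the closed sets $B_j$, and (2) follows from (1). ∎

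**2.2 Lemma.** *Let $M,(B_j)$ in $Y$ and $M',(B'_j)$ in $Y'$ be as in Lemma 2.1, and let $f:M\to M'$ be a homeomorphism. After renumbering the $B'_j$, the set*
$$\operatorname{graph}(f)\cup\bigcup_j B_j\times B'_j$$
*is closed in $Y\times Y'$.*

**Proof:** Call $J\subset\mathbb N\times\mathbb N$ *good* if every neighbourhood of $\operatorname{graph}(f)$ contains $B_i\times B'_j$ for all but finitely many $(i,j)\in J$. Let $x_i\in M$ be a point nearest to $B_i$. By (2), we can choose distinct indices $\sigma(i)$ so that $B'_{\sigma(i)}$ lies in the $1/i$-ball about $f(x_i)$. By (1), the set of pairs $(i,\sigma(i))$ is good. Symmetrically, there is an injection $\tau$ for which the set of pairs $(\tau(j),j)$ is good.

The Schröder–Bernstein construction gives a bijection agreeing at each point with $\sigma$ or with $\tau^{-1}$. Its graph lies in the union of two good sets, so it is good. Renumber by this bijection. The closed sets $B_j\times B'_j$ are then locally finite off the closed set $\operatorname{graph}(f)$, which proves the lemma. ∎

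**Proof of Theorem 0.2.** List the members of both spaces in one sequence $M_1,M_2,\dots$. Choose $\varepsilon_n\to0$ with $\operatorname{diam}M_m<\varepsilon_n$ for $m>n$. We construct closed sets
$$Y\times Y'=R_0\supset R_1\supset\cdots.$$
Each $R_n$ consists of the graph of a bijection between subsets $D_n\subset Y$ and $D'_n\subset Y'$, together with *boxes* $B_\lambda\times B'_\lambda$, whose *sides* $B_\lambda$ and $B'_\lambda$ partition $Y\setminus D_n$ and $Y'\setminus D'_n$ into blocks. For $n\ge1$, the sides will have diameter less than $\varepsilon_n$ and contain none of $M_1,\dots,M_n$.

Given $R_{n-1}$, choose for each of its boxes $B\times B'$ members $M\subset B$ and $M'\subset B'$ of the same type. If $M_n$ lies in $B$ or $B'$, let it be one of the two. Choose a homeomorphism $M\to M'$, and replace the box by the closed subset given by Lemmas 2.1 and 2.2 with $\varepsilon=\varepsilon_n$. The resulting set $R_n$ has the required form. Since boxes are open in $Y\times Y'$, we have removed an open set from $R_{n-1}$, so $R_n$ is closed.

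For $y\in Y$, the slices $\{y':(y,y')\in R_n\}$ are nested nonempty compact sets with diameters tending to $0$. They have exactly one common point. The same holds with $Y$ and $Y'$ exchanged. Thus $\bigcap R_n$ is the graph of a bijection. A bijection between compacta with closed graph is a homeomorphism. ∎

## 3. Graphs of groups and limit sets.

Consider a finite connected graph of groups with finite edge groups. If the group of a non-loop edge maps onto the group of one of its endpoints, the edge can be collapsed. This changes neither the fundamental group $G$ nor the infinite vertex groups. The graph of groups is *non-elementary* if, when no more collapses are possible, it is none of the following: a single vertex; a single loop with both indices $1$; a single non-loop edge with both indices $2$.

Finite groups have empty boundaries and limit sets, so we assume from now on that no collapse is possible. Every edge then contributes at least $2$ to the valence of the lifts of its endpoints in the Bass–Serre tree $T$. In the non-elementary case, it follows that all valences are at least $2$ and that some valence is at least $3$. Every half-tree thus contains a ray. Since $T/G$ is finite, we get:

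$(*)$ *every half-tree contains infinitely many vertices of each $G$-orbit.*

We write $G_t$ and $G_e$ for the stabilizers of vertices and edges of $T$.

Let $G$ act by homeomorphisms on a metric compactum $\overline E$. Let $E$ be a dense open invariant subset, and put $Z=\overline E\setminus E$. Call $(\overline E,Z)$ *admissible* if:

- (c1) the action on $E$ is proper and cocompact, and $(gC)_{g\in G}$ is null for every compact $C\subset E$;
- (c2) for each $\varepsilon>0$ there is $\delta>0$ such that any two points of $E$ at distance less than $\delta$ lie in a connected subset of $E$ of diameter less than $\varepsilon$.

The *limit set* of $A\subset G$ is $\Lambda A=Z\cap\overline{AC}$, where $C\subset E$ is nonempty and compact. By (c1) it does not depend on $C$, and it is nonempty exactly when $A$ is infinite. Also $\Lambda G=Z$ and $\Lambda(gAg')=g\Lambda A$.

**3.1 Theorem** (compare [KS, Theorem A]). *Let $G,G_1,\dots,G_k$ be as in Theorem 0.3, and let $(\overline E,Z)$ be admissible for $G$. Then $Z\cong\widetilde\sqcup(\Lambda G_1,\dots,\Lambda G_k)$.*

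**Proof:** Fix a vertex $o$ of $T$, a compact set $C$ with $GC=E$, and a point $x_0\in C$. Call an oriented edge $e$ *outward* if $o\notin T_e$. Put
$$A_e=\{g\in G:go\in T_e\},\qquad N_e=A_eC,\qquad F_e=N_e\cap N_{\bar e},\qquad H_e=\Lambda A_e.$$
These sets depend equivariantly on $e$. The sets $N_e$ and $N_{\bar e}$ are closed in $E$ and cover it, so a connected subset of $E$ meeting both meets $F_e$.

*Step 1. $H_e$ and $H_{\bar e}$ are complementary clopen subsets of $Z$.*

Suppose that $gC$ meets $g'C$, with $g\in A_e$ and $g'\in A_{\bar e}$. Then $s=g^{-1}g'$ belongs to the finite set $\{s:C\cap sC\ne\emptyset\}$, and the edge $g^{-1}e$ lies on the segment $[o,so]$. Since $G_e$ is finite, there are finitely many such $g$. Hence $F_e$ is compact.

The closed sets $H_e$ and $H_{\bar e}$ cover $Z$. By (c2), a common point would lie in $\overline{F_e}=F_e\subset E$, which is impossible.

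*Step 2. The sets $N_e$, for outward $e$, form a null family.*

Given $\varepsilon$, take $\delta$ from (c2), and a finite set $Q\subset E$ such that every point of $E$ is at distance less than $\delta$ from $Q$. Only finitely many translates $gC$ meet $Q$. Each $g$ lies in $A_e$ for only finitely many outward $e$, namely those on $[o,go]$. So $N_e$ misses $Q$ for almost all outward $e$.

For such $e$, each point of $N_e$ is joined to $Q\subset N_{\bar e}$ by a connected set of diameter less than $\varepsilon$, and this set meets $F_e$. Thus
$$\operatorname{diam}N_e\le\operatorname{diam}F_e+2\varepsilon.$$
The family $(F_e)$ is null by (c1), since there are finitely many orbits of edges. This completes the step.

As $G_e$ is finite and $d(g_nx,g_nx_0)\to0$ for $x\in N_e$ and distinct $g_n$, we deduce:

$(**)$ *if the $g_n$ are distinct and all edges $g_ne$ are outward, then $\operatorname{diam}(\{g_nx_0\}\cup N_{g_ne})\to0$.*

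*Step 3. Every neighbourhood of a point $z\in Z$ contains some $H_e$.*

Write $z=\lim g_nx_0$ with distinct $g_n$, and take any edge $e$. After passing to a subsequence and possibly reversing $e$, all $g_ne$ are outward. Now apply $(**)$.

*Step 4. For each vertex $t$ we have $\Lambda G_t=Z\setminus\bigcup H_e$, the union being over the edges starting at $t$.*

For such an edge $e$, the set $G_t\cap A_e$ is finite. Indeed, it is empty if $t=o$, and otherwise its elements send the first edge of $[t,o]$ to $e$. Hence $\Lambda G_t\subset H_{\bar e}=Z\setminus H_e$.

Conversely, let $z=\lim g_nx_0$, with distinct $g_n$, lie in none of these $H_e$. If $g_no=t$ infinitely often, then $z\in\Lambda(G_tg)=\Lambda G_t$ for some $g$. Otherwise, since each of these $A_e$ contains only finitely many $g_n$, we may assume that $g_n\in A_{e_n}$ for distinct outward edges $e_n$ starting at $t$. The edges at $t$ fall into finitely many $G_t$-orbits, so we may also assume that $e_n=h_ne$ with $h_n\in G_t$. Then $g_nx_0\in N_{h_ne}$, and $(**)$ gives $h_nx_0\to z$.

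*Step 5. Conclusion.*

If $t\in T_e$, then $H_{\bar e}\subset H_{e'}$ for some edge $e'$ starting at $t$, so $\Lambda G_t\subset H_e$ by Step 4. Consequently the sets $\Lambda G_t$ are pairwise disjoint, the sets $H_e$ are saturated with respect to them, and by Step 2 they form a null family. Take the nonempty $\Lambda G_t$ as members, with type given by the orbit of $t$. Each is a translate of the corresponding $\Lambda G_i$, so (a1) and (a2) hold.

Suppose that no $H_e$ separates $x,y\in Z$. Starting at $o$, follow edges $e$ with $x,y\in H_e$ for as long as possible. By Step 1 this path never backtracks. If it stops at $t$, then $x,y\in\Lambda G_t$ by Step 4. If it does not stop, then $x=y$ by Step 2. This proves (a5).

If some $G_i$ is infinite, then by Step 3 and $(*)$ every nonempty open subset of $Z$ contains infinitely many members of each type. This gives (a3) and (a4), and Theorem 0.2 applies.

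If all $G_i$ are finite, there are no members, and (a5) shows that $Z$ is totally disconnected. By $(*)$, every $H_e$ is nonempty and every $T_e$ contains a vertex of valence at least $3$. So each $H_e$ contains two disjoint sets of the same kind. By Step 3, $Z$ has no isolated points, and hence it is a Cantor set. ∎

## 4. $E\mathcal Z$-boundaries.

### 4.1. Definitions and standard facts.

An *ER* is a finite-dimensional, contractible, locally contractible metric compactum; equivalently, a finite-dimensional compact absolute retract. A closed subset $Z$ of a space $K$ is a *$\mathcal Z$-set* if $U\setminus Z\hookrightarrow U$ is a homotopy equivalence for every open $U\subset K$. When $K$ is an ER, this is equivalent to each of the following (see [Be, Section 1] and [He]):

- (z1) there is a homotopy $\varphi_s:K\to K$ with $\varphi_0=\mathrm{id}$ and $\varphi_s(K)\cap Z=\emptyset$ for $s>0$;
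- (z2) the identity is a uniform limit of maps $K\to K\setminus Z$.

We also use Hanner's criterion [Han, §7]: a metric compactum is an ANR if, for each $\varepsilon>0$, its identity is homotopic to a map factoring through an ANR, by a homotopy with tracks of diameter less than $\varepsilon$.

An *$E\mathcal Z$-structure* for $G$ consists of an ER $\overline E$ with a $G$-action and an invariant $\mathcal Z$-set $Z$, the *$E\mathcal Z$-boundary*. One requires that $E=\overline E\setminus Z$ satisfy (c1) and be a classifying space for proper actions. The latter means that $E$ is a proper $G$-CW complex whose fixed subcomplex $E^\Gamma$ is nonempty and contractible for every finite $\Gamma<G$. The structure is *strong in the sense of Carlsson–Pedersen* if each $Z^\Gamma$ is a (possibly empty) $\mathcal Z$-set in $\overline E^\Gamma$.

The complement of a $\mathcal Z$-set in an ER is dense and satisfies (c2). To see this, cover the ER by connected open sets $U$ of diameter less than $\varepsilon$, note that each $U\setminus Z$ is nonempty and connected, and take a Lebesgue number. Thus $E\mathcal Z$-structures are admissible.

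**4.1.1 Lemma.** *Let $W$ be a limit wedge of ERs $K_t$ of bounded dimension, and let $Z_t\subset K_t$ be $\mathcal Z$-sets containing no gluing points. Then $W$ is an ER, and every closed $Z\subset W$ disjoint from all the sets $K_t\setminus Z_t$ is a $\mathcal Z$-set.*

**Proof:** The finite wedges $W_n$ are ERs of bounded dimension. The fibres of $\rho_n$ have diameter at most $2^{1-n}$, so $W$ is finite-dimensional.

A strong deformation retraction of $K_{t_m}$ to the point where it meets $W_{m-1}$ gives a homotopy from $\rho_m$ to $\rho_{m-1}$. Run it during $[2^{-m},2^{1-m}]$ for each $m\ge1$, and put $h_0=\mathrm{id}$. For $s\le2^{-n}$ the resulting map $h_s$ is within $2^{-n}$ of the identity, so $h$ is continuous. By Hanner's criterion $W$ is an ANR. It is contractible because $h_1=\rho_0$, and so it is an ER.

Let $J$ be the finite set of points where pieces of $W_n$ are glued to one another. On each piece of $W_n$, take $\varphi$ as in (z1) and apply the map $x\mapsto\varphi_{\eta\min(1,d(x,J))}(x)$, with $\eta>0$ small. These maps fix $J$, so they combine into a map $W_n\to W_n\setminus Z$ close to the identity. Precomposing with $\rho_n$ for large $n$ gives (z2). ∎

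### 4.2. The tree of spaces.

Suppose that each $G_i$ acts properly and cocompactly on a locally compact space $E_i$, in which the adjacent edge groups have fixed points. The $G$-space $\bigsqcup_iG\times_{G_i}E_i$ is a disjoint union of $G_t$-spaces $E_t$, one for each vertex $t$ of $T$. For each edge $e$ starting at $t$ choose a point $a_e\in E_t$ fixed by $G_e$, so that $a_{ge}=ga_e$. Let $E$ be obtained by joining each pair $a_e,a_{\bar e}$ by a unit segment.

The edges at $t$ form finitely many $G_t$-orbits, and $G_t$ acts properly on $E_t$. So only finitely many segments are attached to any compact subset of $E_t$. Hence $E$ is locally compact, and the action of $G$ on it is proper and cocompact.

### 4.3. Proof of Theorem 0.3(1).

Build $E$ from the given structures $(\overline E_i,Z_i)$, choosing the $a_e$ to be $0$-cells. For finite $\Gamma<G$, the fixed set $T^\Gamma$ is a nonempty subtree. The complex $E^\Gamma$ consists of the contractible complexes $E_t^\Gamma$ joined by segments according to $T^\Gamma$, so it is contractible. Thus $E$ is a cocompact classifying space for proper actions.

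Let $\overline E$ be the limit wedge, over the barycentric subdivision of $T$, of the compactified spaces $\overline E_t=E_t\sqcup Z_t$ and the segments. The group $G$ acts on the inverse system, hence on $\overline E$. A small ball about $x\in E_t$ consists of a ball in $E_t$ and initial parts of the finitely many segments attached at $x$. So $E$, with its own topology, is an open subset of $\overline E$. By Lemma 4.1.1, $\overline E$ is an ER and $Z=\overline E\setminus E$ is a $\mathcal Z$-set.

The pieces form a null family, and so do the closed cells within each piece. Hence the family of all closed cells of $E$ is null. Any compact subset of $E$ lies in a finite connected subcomplex $L$, say with $N$ cells. By properness, for almost all $g$ every cell of $gL$ has diameter less than $\varepsilon/N$, and then $\operatorname{diam}gL<\varepsilon$.

Thus $(\overline E,Z)$ is an $E\mathcal Z$-structure. Since $\Lambda G_t=Z\cap\overline E_t=Z_t$, Theorem 3.1 gives $Z\cong\widetilde\sqcup(Z_1,\dots,Z_k)$.

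Suppose now that the given structures are strong. Let $\Gamma$ be finite and let $t$ be a vertex of $T^\Gamma$. For each open $U\subset\overline E_t^\Gamma$, the identity of $U$ is homotopic to a map into $U\cap E_t^\Gamma$, which is locally contractible. So each point of $U$ has a neighbourhood which is null-homotopic in $U$. Also, $\overline E_t^\Gamma$ is homotopy equivalent to the contractible space $E_t^\Gamma$. Hence $\overline E_t^\Gamma$ is an ER.

If $\Gamma$ fixes a point of $\overline E$ lying in no piece, it fixes the ray from $t$ defining that point. Therefore $\overline E^\Gamma$ is the limit wedge of the spaces $\overline E_t^\Gamma$ and the segments over $T^\Gamma$. By Lemma 4.1.1, $Z^\Gamma$ is a $\mathcal Z$-set in it. ∎

## 5. Gromov boundaries and CAT(0) boundaries.

In both cases we give the space $E$ of Subsection 4.2 its length metric. It is a proper geodesic space on which $G$ acts geometrically, and each $E_t$ is convex. Once $E$ is known to be hyperbolic or CAT(0), the following standard facts apply to $\overline E=E\cup\partial E$ (see [BH, II.8 and III.H.3]).

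- A sequence at bounded distance from a sequence converging to a boundary point has the same limit. This gives (c1).
- The inclusion of $E_t$ induces a homeomorphism of $\partial E_t$ onto $\overline{E_t}\cap\partial E=\Lambda G_t$.

By Theorem 3.1, it remains to check the curvature condition and (c2).

**Proof of Theorem 0.3(2).** Let $E_i$ be a Cayley graph of $G_i$ with each left coset of each adjacent edge group coned off by a new vertex. This is a locally finite hyperbolic graph with the required fixed points.

The connecting segments are separating edges of $E$. So a geodesic triangle in $E$ consists of parts of segments shared by two sides, and of geodesic bigons and triangles in single spaces $E_t$. Triangles are therefore uniformly slim, $G$ is hyperbolic, and $\partial G\cong\partial E$.

Suppose that $x_n,y_n\in E$ converge to the same point of $\overline E$. Then the geodesics $[x_n,y_n]$ converge to that point as well. This is clear for a limit in $E$. For a limit in $\partial E$ it follows from the inequality of Gromov products $(x\cdot z)\ge(x\cdot y)$ for $z\in[x,y]$. Compactness of $\overline E$ now gives (c2). ∎

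**Proof of Theorem 0.3(3).** Take $E_i=\Delta_i$, in which finite groups have fixed points [BH, II.2.8], and put $\Delta=E$. Gluing two CAT(0) spaces at a point gives a CAT(0) space [BH, II.11.1]. Every triangle of $E$ lies over a finite subtree, so $E$ is CAT(0).

The space $\overline E$ is the inverse limit of the closed balls $B_r$ about a base point, with radial projections $c_r:\overline E\to B_r$. Measure diameters in a metric on $\overline E$, and choose $r$ so that the fibres of $c_r$ have diameter less than $\varepsilon/3$. Each $x\in E$ is joined to $c_r(x)$ by a geodesic within its fibre. If $x,y$ are close enough in $\overline E$, then by uniform continuity the geodesic $[c_r(x),c_r(y)]\subset B_r$ has diameter less than $\varepsilon/3$. The union of these three geodesics verifies (c2). ∎

## 6. Systolic boundaries.

A simplicial complex is *systolic* if it is simply connected and its vertex links are flag and have no full cycles of length $4$ or $5$. We use two theorems about a systolic complex $\Sigma$ with a geometric group action.

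- Every finite subgroup preserves a simplex [ChO, Theorem C].
- The compactification $\overline\Sigma=\Sigma\cup\partial\Sigma$ is an ER, $\partial\Sigma$ is a $\mathcal Z$-set, the translates of each compact subset of $\Sigma$ form a null family, and the action extends to $\overline\Sigma$ [OP, Theorem A].

In particular, $(\overline\Sigma,\partial\Sigma)$ is admissible, by Subsection 4.1.

We also need the form of the definition of $\partial\Sigma$ (see [OP], or the summary in [Pr, Sections 2 and 5]). The *directed geodesic* from a vertex $x$ to a vertex $y$ is the sequence of simplices which starts at $x$, and in which each next simplex is spanned by those common neighbours of the previous one that are closer to $y$. A *minimal surface* is a simplicial map from a triangulated disc which fills a given cycle with the fewest triangles.

The *Euclidean geodesic* between $x$ and $y$ is determined by the two directed geodesics, the distances between their vertices, and the minimal surfaces filling cycles formed by those vertices. A geodesic segment or ray in the 1-skeleton is *good* if each subsegment follows the Euclidean geodesic between its endpoints to within a universal constant. Any two vertices are joined by a good geodesic.

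The points of $\partial\Sigma$ are the asymptoty classes of good rays from a base vertex $O$. Asymptotic good rays from $O$ stay within a universal distance $D$. The topology at a class $[r]$ is given by standard neighbourhoods $U(r,N,R)$, with $N\ge1$ and $R>D$. The boundary points in $U(r,N,R)$ are the classes of good rays $r'$ from $O$ with $d(r(N),r'(N))\le R$. It also contains the endpoints of the good segments from $O$ that satisfy this inequality.

**Proof of Theorem 0.3(4).** We use the same complex as [Sw]. Proceed as in Subsection 4.2 with the complexes $\Sigma_t$, but choose $G_e$-invariant simplices $\sigma_e$ instead of points, and attach the simplices $\sigma_e*\sigma_{\bar e}$ instead of segments. As before, $G$ acts geometrically on the resulting complex $\Sigma$.

Gluing two systolic complexes along a simplex gives a systolic complex. Indeed, simple connectivity is preserved, and the links are glued along possibly empty simplices, so each clique or full cycle of a link lies in one of the two parts. Hence $\Sigma$ is systolic. By Theorem 3.1, it remains to show that $\Lambda G_t\cong\partial\Sigma_t$.

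A path which leaves $\Sigma_t$ through $\sigma_e$ can return only through $\sigma_e$. So the full subcomplex $\Sigma_t$ is convex, and distances and directed geodesics between its vertices are the same in $\Sigma_t$ and in $\Sigma$.

The same holds for minimal surfaces filling cycles in $\Sigma_t$. Suppose that such a surface in $\Sigma$ sends a vertex $w$ outside $\Sigma_t$, beyond $\sigma_e$. The preimage of $\sigma_e$ separates $w$ from the boundary of the disc, so some embedded cycle $\gamma$ mapped into $\sigma_e$ encloses $w$. Choose $\gamma$ enclosing a maximal subdisc. Then no edge outside this subdisc joins two vertices of $\gamma$, so we may retriangulate the subdisc without interior vertices and map it into $\sigma_e$. This lowers the number of triangles, a contradiction.

Consequently, a geodesic in $\Sigma_t$ is good in $\Sigma_t$ exactly when it is good in $\Sigma$. Take $O\in\Sigma_t$. Inclusion defines an injection $\iota:\partial\Sigma_t\to\partial\Sigma$. It sends standard neighbourhoods into those with the same parameters, so it is continuous, and hence an embedding.

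Good rays converge to their classes, so the image of $\iota$ lies in $\overline{\Sigma_t}\cap\partial\Sigma=\Lambda G_t$. Conversely, let vertices $x_n\in\Sigma_t$ converge to $z\in\partial\Sigma$, and join $O$ to $x_n$ by good geodesics in $\Sigma_t$. By local finiteness, a subsequence of these converges to a good ray $r$ in $\Sigma_t$. The corresponding $x_n$ eventually lie in each standard neighbourhood of $[r]$, so $z=\iota([r])$. ∎

## 7. Boundaries of Coxeter groups.

**Proof of Theorem 0.4.** By [Da, Proposition 8.8.2], $W$ is the fundamental group of a finite tree $T_0$ of special subgroups, with finite edge groups and with finite or 1-ended vertex groups. This splitting is non-elementary because $W$ has more than two ends. Some vertex group is infinite because $W$ is not virtually free.

View $T_0$ as a subtree of the Bass–Serre tree. A 1-ended special subgroup fixes some vertex $t$, since the edge groups are finite. Each of its standard generators also fixes a vertex of $T_0$, and hence fixes the vertex of $T_0$ nearest to $t$. So the subgroup lies in a vertex group of $T_0$. Groups at distinct vertices have finite intersection, and therefore the infinite vertex groups are exactly $W_1,\dots,W_k$.

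The Davis complex of $(W,S)$ is a CAT(0) space with a geometric $W$-action [Da, Chapter 12]. Its compactification is admissible by the argument of Section 5. The Davis complex of $(W_i,S_i)$ is a convex $W_i$-cocompact subcomplex, so $\Lambda W_i\cong\partial(W_i,S_i)$. Theorem 3.1 completes the proof. ∎
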